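\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\uK}{\underline{\mathbf{K}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
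\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\st}{\textup{($\star$)}}
\let\al=\alpha
\let\be=\beta
\let\ga=\gamma
\let\de=\delta
\let\eps=\epsilon
\let\ka=\kappa
\let\la=\lambda
\let\si=\sigma
\let\vhi=\varphi
\let\wt=\widetilde
\let\normal=\unlhd

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}

\begin{document}

\title[Continuity of $p$-rationality in blocks]{The continuity of $p$-rationality\\ in arbitrary blocks for odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $B$ a $p$-block of a finite group, with defect
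group $D$. We prove that $B$ has a height zero character of $p$-rationality
level $\be\ge2$ if and only if $p^\be\le\exp(D/D')$. This extends Hung's
continuity conjecture to all blocks for odd $p$, and completes its proof for
principal blocks. We also obtain, for odd $p$, the Navarro--Tiep conjecture on
Sylow restrictions of characters of $p'$-degree.
\end{abstract}

\keywords{$p$-rationality of characters, height zero characters, character
conductors, defect groups}
\subjclass[2020]{20C15, 20C20, 20C33}
\maketitle

\section{Introduction}

Let $p$ be a prime and $\chi$ a generalised character of a finite group $G$.
The \emph{conductor} $c(\chi)$ is the least $n$ for which the cyclotomic field
$\QQ_n$ contains all values of $\chi$. The \emph{$p$-rationality level}
$\lev(\chi)$ is defined by $c(\chi)_p=p^{\lev(\chi)}$.

The levels that occur among the irreducible characters of $p'$-degree are now
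understood. If $P\in\Syl_p(G)$, then $\be\ge2$ occurs exactly when
$p^\be\le\exp(P/P')$. For $p=2$ this combines work of Navarro and Tiep
\cite{NT19}, Malle \cite{Mal19} and Hung \cite{Hun24}. For all primes it follows
from the proof of the Isaacs--Navarro Galois conjecture by Ruhstorfer and
Schaeffer Fry \cite{RS25}. These results do not say in which blocks the
intermediate levels are found, and Hung proposed the following in \cite{Hun24}.

\begin{conj}[Hung]\label{conj:Hung}
If $\al$ is the level of an irreducible character of $p'$-degree in the
principal $p$-block of $G$, then so is every integer $\be$ with
$2\le\be\le\al$.
\end{conj}

Malle, Mart\'inez and Vallejo \cite[Thm~A]{MMV24} proved this for $p=2$ and
reduced the general case to simple groups. For odd primes it is listed as open
in \cite[\S4]{Hun25}. Our main result settles that case, applies to every block,
and identifies the levels that occur.

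\begin{thmA}
Let $p$ be an odd prime, let $B$ be a $p$-block of a finite group with defect
group $D$, and let $\be\ge2$. Then $B$ contains an irreducible character of
height zero and $p$-rationality level $\be$ if and only if
$p^\be\le\exp(D/D')$.
\end{thmA}

Together with \cite[Thm~A]{MMV24}, this proves Conjecture~\ref{conj:Hung} for
all primes. It also shows that, for odd $p$, the character table determines
$\exp(D/D')$ for every block. Theorem~A is predicted by the
Alperin--McKay--Navarro conjecture \cite[Conj.~B]{Nav04}, for which Chen
\cite{Che26} has recently given a reduction theorem. We prove nothing new for
$p=2$, nor about the gap at level~$1$ studied in \cite[Conj.~B]{MMV24}.

\smallskip

Theorem~A comes from a congruence that holds for each irreducible character
separately. If $j$ is a source idempotent of $B$ (see Section~\ref{sec:2}) and
$\chi\in\Irr(B)$, then $\chi_j(u):=\chi(uj)$ defines a character of $D$. Its
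degree is prime to $p$ exactly when $\chi$ has height zero.

\begin{thmB}
Let $p$ be an odd prime, $G$ a finite group, $\chi\in\Irr(G)$ and $\be\ge2$.
Let $\eta$ be either $\chi_j$, for a source idempotent $j$ of the block of
$\chi$, or $\chi_P$, for $P\in\Syl_p(G)$. Then
$$\sum_\la[\eta,\la]\equiv
\begin{cases}\eta(1)&\text{if }\lev(\chi)=\be,\\0&\text{otherwise}\end{cases}
\pmod p,$$
where $\la$ runs over the linear characters of order $p^\be$ of $D$,
respectively of $P$.
\end{thmB}

For odd $p$ this answers a question of Hung \cite[\S5]{Hun25}, and it yields the
conjectures of Navarro and Tiep \cite[Conj.~C]{NT21} and of Hung and Schaeffer
Fry \cite{HS}.

\begin{corC}
Let $p$ be an odd prime and $\chi\in\Irr(G)$ with $\lev(\chi)=\be\ge2$.
\begin{enumerate}[\rm(a)]
\item If $p\nmid\chi(1)$ and $P\in\Syl_p(G)$, then
$\QQ_p(\chi_P)=\QQ_{p^\be}$.
\item If $\chi$ has height zero in a block with defect group $D$, then
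$\lev(\chi_{\bN_G(D)})=\be$.
\end{enumerate}
\end{corC}

The proofs depend on the classification of finite simple groups, and several
of the ideas come from earlier work. Counting the constituents of $\chi_P$ of a
given level modulo $p$ is due to Isaacs and Navarro, who proved Corollary~C(a)
for $p$-solvable groups in this way (see \cite[\S5]{Hun25}). Hung \cite{Hun26}
applied that count to induced characters and to Deligne--Lusztig characters.
Working modulo characters induced from small subgroups is in the spirit of
Evseev \cite{Evs13}, and the degree ratio in Lemma~\ref{lem:adm} goes back to
Brou\'e \cite{Bro90}. We treat field automorphisms by restriction of scalars,
following Digne \cite{Dig99} and Ruhstorfer \cite{Ruh22}.

\medskip

In Section~\ref{sec:2} we turn the count in Theorem~B into an invariant that is
compatible with $p$-permutation bimodules. Section~\ref{sec:red} reduces its
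computation to simple groups. These are treated in Section~\ref{sec:simple},
except for the linear and unitary groups, which occupy Section~\ref{sec:A}. The
results above are deduced in Section~\ref{sec:end}.

\section{On linear constituents and $p$-permutation bimodules}\label{sec:2}

From now on $p$ is odd and $v$ is the $p$-adic valuation. For $\al\ge1$ let
$\si_\al$ be the Galois automorphism that fixes the roots of unity of $p'$-order
and raises those of $p$-power order to the power $1+p^\al$. It has $p$-power
order on every $\QQ_n$. As $p$ is odd, it fixes a generalised character $\eta$
if and only if $\lev(\eta)\le\al$.

We fix $\al$ until Section~\ref{sec:end} and write $\si=\si_\al$. The word
\emph{fixed}, used on its own, means fixed by $\si$. We put $\iota(\eta)=1$ if
$\eta$ is fixed and $\iota(\eta)=0$ otherwise.

Write $\cR(G)=\ZZ\Irr(G)$. For a block $B$, let $d(B)$ be its defect and $\pi_B$
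the projection of $\cR(G)$ onto $\ZZ\Irr(B)$. Let $\cO$ be a sufficiently large
complete discrete valuation ring of characteristic $0$ with algebraically closed
residue field of characteristic $p$. A \emph{source idempotent} of a block $B$
of $\cO G$ with defect group $D$ is a primitive idempotent $j$ of $B^D$ with
$\Br_D(j)\ne0$. We use the following standard facts; see \cite[Ch.~9]{Nav98} for
the first two and \cite[\S44]{The95} for the third.

\begin{enumerate}[\rm(F1)]
\item If $N\normal G$ and $B$ covers the block $b$ of $N$, then
$d(b)\le d(B)\le d(b)+v(|G:N|)$. If $b$ is $G$-invariant, then $D\cap N$ is a
defect group of $b$. If in addition $G/N$ is a $p$-group, then
$d(B)=d(b)+v(|G:N|)$.
\item Inflating a character along a central extension with kernel $Z$ raises the
defect of its block by $v(|Z|)$.
\item (Puig) The integer $\operatorname{rank}(j\cO Gj)/|D|$ is prime to $p$.
\end{enumerate}

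For a $p$-group $Q$ let $\Omega(Q)$ be the group of fixed linear characters,
that is, those of order at most $p^\al$. For $\eta\in\cR(Q)$ put
$$t(\eta):=\sum_{\la\in\Omega(Q)}[\eta,\la]\ \in\FF_p .$$
We call $\eta$ \emph{null} if $t(\la\eta)=0$ for all linear $\la$. Equivalently,
the number of constituents of $\eta$ in each coset of $\Omega(Q)$ is divisible
by $p$. Inflation to a $p$-group mapping onto $Q$ changes neither $t(\eta)$ nor
whether $\eta$ is null.

\begin{lem}\label{lem:t}
Let $Q$ be a $p$-group.
\begin{enumerate}[\rm(a)]
\item Generalised characters induced from proper subgroups of $Q$ are null.
\item If $\eta\in\cR(Q)$ is fixed and $\la$ is linear, then
$t(\la\eta)=\eta(1)\iota(\la)$.
\item If $\eta$ is a null character of $Q_1\le Q$, then the tensor induced
character $\eta^{\otimes Q}$ is null.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Such a generalised character is unchanged on multiplication by some linear
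character of order $p$, and this acts freely on each coset of $\Omega(Q)$.

(b) If $\la$ is fixed, then so is $\la\eta$. Its non-linear constituents have
degree divisible by $p$, and its non-fixed linear ones fall into $\si$-orbits of
length divisible by $p$. If $\la$ has order $p^a>p^\al$, then $\si_{a-1}$ fixes
$\eta$ and acts on $\la^{-1}\Omega(Q)$ as multiplication by the character
$\la^{-p^{a-1}}$ of order $p$.

(c) Choose a monomial basis in each irreducible summand of a module affording
$\eta$. The basis lines stabilised by $Q_1$ correspond to the linear
constituents $\la$ of $\eta$. In the resulting monomial basis of the tensor
induced module, the lines stabilised by $Q$ correspond to these same
constituents and afford the characters $\la^{\otimes Q}$. The other orbits
contribute null characters by (a). Finally, $\la\mapsto\la^{\otimes Q}$ is a
homomorphism, so the preimage of a coset of $\Omega(Q)$ is a union of cosets of
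$\Omega(Q_1)$.
\end{proof}

The next lemma is known (see \cite{Wil79}); we recall the argument.

\begin{lem}\label{lem:brauer}
Every $\chi\in\Irr(B)$ is an integral combination of characters $\la^G$, with
$\la$ a linear character of a nilpotent subgroup $E$ such that
$v(|E|)\le d(B)$.
\end{lem}

\begin{proof}
By Brauer's induction theorem, $\chi$ is an integral combination of characters
$(\phi\chi_E)^G$ with $E$ nilpotent and $\phi$ linear. Restrict a lattice
affording $\chi$ to $E$. Each indecomposable summand has a vertex $Q$ of order
at most $p^{d(B)}$, and by Green's indecomposability theorem it is induced from
$Q\times E_{p'}$. Now use that nilpotent groups are monomial.
\end{proof}

We call a map $\ga\colon\cR(H)\to\cR(G)$ \emph{admissible} if it is an integral
combination of maps $X\otimes_{\cO H}-$, where $X$ is a $p$-permutation
$(\cO G,\cO H)$-bimodule that is projective on each side. Composites of
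admissible maps are admissible. Examples are induction, restriction, the maps
$\pi_B$, and the map $\eta\mapsto\eta_j$ from $\cR(G)$ to $\cR(Q)$ given by
$j\cO G$, for any $p$-subgroup $Q$ and any idempotent $j\in(\cO G)^Q$.

\begin{lem}\label{lem:adm}
Let $\ga\colon\cR(H)\to\cR(G)$ be admissible.
\begin{enumerate}[\rm(a)]
\item The map $\ga$ commutes with $\si$.
\item For $\psi\in\Irr(H)$ the rational number
$|H|\,(\ga\psi)(1)/(|G|\,\psi(1))$ is $p$-integral. Its residue
$\ka(\ga,\psi)\in\FF_p$ depends only on the block of $\psi$.
\item If $H$ and $G$ are $p$-groups with $|H|\le|G|$ and $\la\in\Irr(H)$ is
linear, then $t(\ga\la)=(\ga\la)(1)\,\iota(\la)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\ga$ comes from a single bimodule, with character $\mu$.
Part (a) holds because characters of $p$-permutation modules are $p$-rational.

For (b), projectivity on each side gives $\mu(1,h)\in|G|\cO$ for all $h\in H$;
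see \cite[\S1]{Bro90}. The number in question is the value of the central
character of $\psi$ on $|G|^{-1}\sum_h\mu(1,h)h\in\bZ(\cO H)$.

In (c) we may assume that the bimodule comes from a transitive bifree biset.
Then $\ga$ is a restriction, followed by an isomorphism, followed by an
induction. If the induction is from a proper subgroup, both sides vanish.
Otherwise $\ga$ is given by an isomorphism $H\cong G$, and the claim is clear.
\end{proof}

Let $\cR_d(G)$ be the span of the irreducible characters in blocks of defect at
most $d$. For $\eta\in\cR_d(G)$ let $\de_d(\eta)\in\FF_p$ be the residue of
$p^d\eta(1)/|G|$. For $\chi\in\Irr(B)$ we put $\de(\chi)=\de_{d(B)}(\chi)$, which
is non-zero exactly when $\chi$ has height zero.

Choose a source idempotent $j$ for each block $B$ and put
$\rho_B(\eta)=\eta_j$. Then $\chi_j(1)=\ka(\rho_B,\chi)\de(\chi)$ in $\FF_p$ for
$\chi\in\Irr(B)$. By (F3), the character $\eta$ of $\cO Gj\otimes_{\cO D}\cO$
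has $\eta_j(1)$ prime to $p$. Hence $\ka(\rho_B,\chi)\ne0$, and we can define
$$\tau(\chi):=\ka(\rho_B,\chi)^{-1}\,t(\chi_j).$$
Let $\tau_d\colon\cR_d(G)\to\FF_p$ be the additive map that agrees with $\tau$
on blocks of defect $d$ and vanishes on blocks of smaller defect. For a group of
order $p^d$ we have $\tau_d=t$. By Lemmas~\ref{lem:t}(b) and~\ref{lem:adm}(a),
\begin{equation}\label{eq:fixed}
\tau_d(\eta)=\de_d(\eta)\qquad\text{for every fixed }\eta\in\cR_d(G).
\end{equation}

\begin{prop}\label{prop:transfer}
Let $\ga\colon\cR(H)\to\cR(G)$ be admissible with image in $\cR_d(G)$, and let
$\psi\in\Irr(H)\cap\cR_d(H)$. Then
$$\de_d(\ga\psi)=\ka(\ga,\psi)\de_d(\psi)\quad\text{and}\quad
\tau_d(\ga\psi)=\ka(\ga,\psi)\tau_d(\psi).$$
In particular, $\tau$ does not depend on the choice of source idempotents.
\end{prop}

\begin{proof}
The first formula is immediate. Let $\la$ be a linear character of a nilpotent
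group $E$ with $v(|E|)\le d$, and let $\ga'\colon\cR(E)\to\cR_d(G)$ be
admissible. Then
\begin{equation}\label{eq:lin}
\tau_d(\ga'\la)=\de_d(\ga'\la)\,\iota(\la).
\end{equation}
Indeed, blocks of defect less than $d$ contribute to neither side. For a block
$B$ of defect $d$, apply Lemma~\ref{lem:adm}(c) to the admissible map
$\eta\mapsto\rho_B\ga'(\eta\times\la_{E_{p'}})$ on $\cR(E_p)$.

Let $C$ be the block of $\psi$. By Lemma~\ref{lem:brauer} we can write
$\psi=\sum a_i\eta_i$, where $\eta_i=\pi_C(\la_i^H)$ and each $\la_i$ is as
above. Then \eqref{eq:lin} and Lemma~\ref{lem:adm}(b) give
\begin{align*}
\tau_d(\ga\psi)&=\sum a_i\de_d(\ga\eta_i)\iota(\la_i)\\
&=\ka(\ga,\psi)\sum a_i\de_d(\eta_i)\iota(\la_i)=\ka(\ga,\psi)\tau_d(\psi).
\end{align*}
For the last claim take $H=G$, with a second choice of idempotents, and
$\ga=\pi_B$.
\end{proof}

Restriction to $P\in\Syl_p(G)$ gives, for every $\chi\in\Irr(G)$,
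\begin{equation}\label{eq:sylow}
t(\chi_P)=|G:P|\,\tau_{v(|G|)}(\chi).
\end{equation}
All our results will follow from the next theorem, which is proved in
Sections~\ref{sec:red}--\ref{sec:end}.

\begin{thm}\label{thm:main}
Every irreducible character $\chi$ of a finite group satisfies
\begin{equation}\tag{$\star$}
\tau(\chi)=\de(\chi)\,\iota(\chi).
\end{equation}
\end{thm}

By \eqref{eq:fixed}, the content of \st\ is that $\tau(\chi)=0$ when $\chi$ is
not fixed. Note that \st\ implies $\tau_d(\chi)=\de_d(\chi)\iota(\chi)$ whenever
$\chi\in\cR_d(G)$.

\begin{lem}\label{lem:crit}
Let $B$ be a block of $G$. A character $\chi\in\Irr(B)$ satisfies \st\ in each
of the following cases.
\begin{enumerate}[\rm(a)]
\item $\chi=\pm\ga\psi$, where $\ga$ is admissible, $\psi$ is irreducible and
satisfies \st, and $\ka(\ga,\psi)\ne0$. This includes the case $\chi=\psi^G$.
\item For some $N\normal G$ of $p'$-index, $\chi_N$ is irreducible and satisfies
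\st.
\item $G=\hat G/K$, and the inflation $\hat\chi$ of $\chi$ satisfies \st\ and
lies in a block of defect $d(B)+v(|K|)$.
\item $\chi=\la\chi_1$ with $\la$ linear and $\chi_1$ fixed.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\chi$ is not fixed. Put $d=d(B)$.

(a) Replace $\ga$ by $\pi_B\ga$, and let $\psi_0$ have height zero in the block
$C$ of $\psi$. Since $\ka(\ga,\psi_0)\ne0$, the degree of
$\ga\psi_0\in\ZZ\Irr(B)$ has valuation $v(|G|)-d(C)$. Hence $d(C)\le d$. As
$\psi$ is not fixed, Proposition~\ref{prop:transfer} gives $\tau(\chi)=0$.

(b) The block $b$ of $\chi_N$ has defect $d$ by (F1). Restriction followed by
$\pi_b$ gives $\tau(\chi_N)=|G:N|\tau(\chi)$. If $\chi_N$ were fixed, $\si$ would
fix one of its extensions to $G$, since their number is prime to $p$, and hence
all of them. So $\tau(\chi_N)=0$.

(c) Let $\hat D$ and $\hat\jmath$ be a defect group and a source idempotent for
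$\hat\chi$, with images $Q\le G$ and $j\in(\cO G)^Q$. By (F1) we have
$|\hat D\cap K|=|K|_p$, so $|Q|=p^d$. The character $\hat\chi_{\hat\jmath}$ is
inflated from $\chi_j$, so $t(\chi_j)=0$. The constants $\ka$ for $\chi_j$ and
$\hat\chi_{\hat\jmath}$ differ by the factor $|K|_{p'}$, so both are non-zero.
Now apply Proposition~\ref{prop:transfer}.

(d) We may assume that $\la$ has $p$-power order. Let $D$ and $j$ belong to $B$.
The automorphism $g\mapsto\la(g)g$ of $\cO G$ sends $j$ to an idempotent
$j'\in(\cO G)^D$ congruent to $j$ modulo the maximal ideal of $\cO$. So $j$ and
$j'$ are conjugate in $(\cO G)^D$, and for $u\in D$ we get
$$\chi(uj)=\la(u)\chi_1(uj')=\la(u)\chi_1(uj).$$
Now $\chi$ vanishes on elements whose $p$-part is not conjugate into $D$. As
$\chi$ is not fixed, neither is $\la_D$. Thus $t(\chi_j)=0$ by
Lemma~\ref{lem:t}(b).
\end{proof}

\section{A reduction theorem}\label{sec:red}

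Let $S$ be a non-abelian simple group with universal covering group $\hat S$.
We consider pairs $(G,\chi)$ of the following form:
\begin{enumerate}[\rm(H)]
\item $G=\hat S^k\rtimes P$, where $k\ge1$ and $P$ is a finite $p$-group that
permutes the $k$ factors transitively. The character $\chi\in\Irr(G)$ restricts
to an irreducible character $\theta=\theta_1\times\dots\times\theta_k$ of
$\hat S^k$ that is not fixed.
\end{enumerate}
The action of $P$ need not be faithful. By transitivity, no $\theta_i$ is fixed.
We call $S$ \emph{good} if $\chi$ satisfies \st\ for all such pairs.

\begin{thm}\label{thm:red}
If every non-abelian simple group involved in $G$ is good, then every
$\chi\in\Irr(G)$ satisfies \st.
\end{thm}

\begin{proof}
We use induction on $|G:Z|$, where $Z$ is a central subgroup of $G$. We may
assume that $\chi$ is not fixed. Linear characters satisfy \st\ by
Lemma~\ref{lem:crit}(d), so assume $Z<G$. Let $N/Z$ be a chief factor of $G$ and
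let $\theta\in\Irr(N)$ lie under $\chi$.

\medskip\noindent
\textit{Step 1: We may assume that $\chi=\chi_1\chi_2$, where $\chi_1$ extends
$\theta$ and $\chi_2\in\Irr(G/N)$, and that $\chi_1$ is fixed if $\theta$ is.}

By the Clifford correspondence, induction and Lemma~\ref{lem:crit}(a), we may
assume that $\theta$ is $G$-invariant. A cocycle of $G/N$ attached to $\theta$
defines a finite central extension of $G$ that contains $N$ as a normal subgroup
and to which $\theta$ extends \cite[Ch.~11]{Isa76}. The preimage of $Z$ is
central in it. By (F2) and Lemma~\ref{lem:crit}(c), we may replace $G$ by this
extension and $Z$ by its preimage. Then $NZ/Z$ is a chief factor, and
Gallagher's theorem gives $\chi=\chi_1\chi_2$.

If $\theta$ is fixed, then $\chi_1^\si=\chi_1\nu$ for a linear character $\nu$
of $G/N$. It has $p$-power order because $\si$ does. Pass in the same way to the
central extension
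$$\{(g,\zeta)\in G\times\CC^\times\mid\zeta^{p^\al}=\nu(g)\}.$$
Its linear character $\nu_0(g,\zeta)=\zeta$ is trivial on $N\times1$ and
satisfies $\nu_0^\si=\nu_0\nu$. Replace $\chi_1$ and $\chi_2$ by
$\chi_1\nu_0^{-1}$ and $\chi_2\nu_0$.

\medskip\noindent
\textit{Step 2: If $H/N\le G/N$ is nilpotent and $\la\in\Irr(H/N)$ is linear,
then $\xi=(\chi_1)_H\la$ satisfies \st.}

If $\theta$ is fixed, this is Lemma~\ref{lem:crit}(d), so assume that it is not.
Let $Z_0=N\cap Z$ and let $\omega\in\Irr(Z_0)$ lie under $\theta$. Every defect
group of $H$ contains $(Z_0)_p$. So if $\omega$ is not fixed, then $\xi_j$ has
no fixed linear constituent and $\tau(\xi)=0$. Assume that $\omega$ is fixed.

If $N/Z_0$ is abelian, then $\theta$ is linear or vanishes outside $Z_0$, by
\cite[Thm~6.18]{Isa76}. In the second case it would be fixed. So $\xi$ is linear
and we are done.

Otherwise $N/Z_0\cong S^k$ with $S$ non-abelian simple. Then $E=N'$ is a perfect
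central extension of $S^k$, we have $N=EZ_0$, and $\theta_E$ is irreducible and
not fixed. Let $P\in\Syl_p(H)$. As $H/E$ is nilpotent, $EP\normal H$, and by
Lemma~\ref{lem:crit}(b) it suffices to treat $\xi_{EP}$. If $P$ is intransitive
on the factors of $S^k$, then $EPZ<G$ and induction applies. If it is
transitive, inflate $\xi_{EP}$ along $\hat S^k\rtimes P\to EP$. The inflation
satisfies \st\ because $S$ is good. By (F1) and (F2), Lemma~\ref{lem:crit}(c)
applies.

\medskip
Let $B$ and $b$ be the blocks of $\chi$ and $\theta$, and let $D$ be a defect
group of $B$. Put $d=d(B)$ and $\bar d=d-d(b)=v(|DN/N|)$.

\medskip\noindent
\textit{Step 3: The set
$\cB=\{\eta\in\Irr(G/N)\mid\chi_1\eta\in\Irr(B)\}$ is a union of blocks of
defect at most $\bar d$.}

Let $V$ be a lattice affording $\chi_1$. For every $\cO[G/N]$-lattice $U$ we
have $\End_{\cO N}(V\otimes U)=\End_\cO(U)$ as $G/N$-algebras. Hence
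$V\otimes U$ is indecomposable if $U$ is. Taking $U$ projective shows that $\cB$
is a union of blocks. If $U$ affords $\eta\in\cB$, then $V\otimes U$ is
relatively $DN$-projective. By Higman's criterion, $U$ is relatively
$DN/N$-projective. So $|G:DN|_p$ divides $\eta(1)$ for all $\eta\in\cB$, as
required.

\medskip\noindent
\textit{Final step.}
Let $\pi$ be the projection of $\cR(G/N)$ onto $\ZZ\cB$. Comparing degrees,
$$\de_d(\pi_B(\chi_1\eta))=\de(\theta)\,\de_{\bar d}(\pi\eta)
\qquad\text{for }\eta\in\cR(G/N).$$
By Step~3 and Lemma~\ref{lem:brauer}, $\chi_2=\sum a_i\la_i^G$, with $\la_i$ a
linear character of a nilpotent group $H_i/N$ and $v(|H_i/N|)\le\bar d$. Put
$\xi_i=(\chi_1)_{H_i}\la_i$. Then $\chi=\sum a_i\pi_B(\xi_i^G)$, and
$\xi_i\in\cR_d(H_i)$ by (F1). Step~2 and Proposition~\ref{prop:transfer} give
$$\tau(\chi)=\sum a_i\,\de_d(\pi_B(\xi_i^G))\,\iota(\xi_i)
=\de(\theta)\sum a_i\,\de_{\bar d}(\pi(\la_i^G))\,\iota(\xi_i).$$
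If $\theta$ is not fixed, then no $\xi_i$ is, and $\tau(\chi)=0$. If $\theta$ is
fixed, then $\iota(\xi_i)=\iota(\la_i)$, and \eqref{eq:lin} gives
$\tau(\chi)=\de(\theta)\tau_{\bar d}(\chi_2)$. In this case $\chi_2$ is not
fixed, so $\tau_{\bar d}(\chi_2)=0$ by induction applied to $G/N$.
\end{proof}

For blocks of maximal defect, the following criterion allows us to work with a
single factor.

\begin{lem}\label{lem:tensor}
In {\rm(H)}, suppose that $\theta_1$ lies in a block of maximal defect. Suppose
also that every extension of $\theta_1$ to a group $\hat S\rtimes P_1$, with
$P_1$ a $p$-group, has null restriction to a Sylow $p$-subgroup. Then $\chi$
satisfies \st.
\end{lem}

\begin{proof}
The block of $\chi$ has maximal defect. By \eqref{eq:sylow} it suffices to show
that $\chi_R$ is null for $R\in\Syl_p(G)$. For this we may replace $P$ by any
$p$-group mapping onto it.

Let $P_1$ be the stabiliser of the first factor. We can arrange that $\theta_1$
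extends to $\hat S\rtimes P_1$, as follows. Write $P$ as a quotient of a
finitely generated free group. The preimage of $P_1$ is free, so it acts on a
module affording $\theta_1$ by intertwining operators of determinant $1$. These
form a finite group. Pass to a finite quotient of the free group through which
both this action and the map onto $P$ factor, and take a Sylow $p$-subgroup.

View such an extension $\chi_1$ as a character of $G_1=\hat S^k\rtimes P_1$.
Then $\chi_1^{\otimes G}$ extends $\theta$, so it differs from $\chi$ by a linear
character. As $G=G_1R$, its restriction to $R$ is tensor induced from
$R\cap G_1\in\Syl_p(G_1)$. Now apply Lemma~\ref{lem:t}(c).
\end{proof}

\section{On simple groups}\label{sec:simple}

We begin with the groups whose characters are nearly all fixed.

\begin{prop}\label{prop:small}
Let $S$ be an alternating group, a sporadic group, the Tits group, a group of
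Lie type in characteristic $p$, or a group of Lie type with exceptional Schur
multiplier. Then $S$ is good.
\end{prop}

\begin{proof}
All irreducible characters of $S$ have level at most $1$, except for the three
characters of degree $1920$ of $J_3$ when $p=3$, which lie in the principal
block. For alternating groups this holds because the character fields have
degree at most $2$. In defining characteristic it follows from \cite{TZ04}; see
\cite[\S4]{MMSV24}. For the remaining groups see \cite{Atlas}.

Put $Z=\bZ(\hat S)_p$. If all characters of $S$ are fixed, then so are those of
$\hat S/Z$. Indeed, the $p'$-group $\bZ(\hat S)/Z$ permutes transitively the
classes above a given class of $S$, and commutes with the power map attached to
$\si$. Hence $\si$ fixes all these classes.

Let $(G,\chi)$ be as in (H), and suppose that $\tau(\chi)\ne0$. Then $\chi_j$ has
a fixed linear constituent. Let $b$ be the block of $\theta_1$ and let
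$\omega\in\Irr(Z)$ lie under $\theta_1$. Restricting that constituent, we obtain
a fixed linear character $\la_0$ of a defect group $Q$ of $b$ that extends
$\omega$.

Let $\cF$ be the fusion system of $b$ on $Q$. By \cite[Prop.~5.5]{BLO03} there is
an $\cF$-stable bifree $(Q,Q)$-biset $X$ whose orbits are defined by morphisms
of $\cF$ and for which $|X/Q|$ is prime to $p$. The determinant of
$\CC X\otimes_{\CC Q}\la_0$ is $\cF$-stable and fixed. It restricts to
$\omega^{|X/Q|}$ on $Z$, because morphisms of $\cF$ fix the elements of $Z$. So a
power $\la$ of this determinant extends $\omega$.

The Brou\'e--Puig construction $\eta\mapsto\la*\eta$ of \cite{BP80} permutes
$\Irr(b)$. It multiplies the generalised decomposition numbers at a subsection
by the corresponding value of $\la$. Hence it commutes with $\si$ and multiplies
central characters on $Z$ by $\omega$. So $\theta_1=\la*\theta'$, where
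$\theta'\in\Irr(b)$ is trivial on $Z$ and not fixed.

This forces $S=J_3$, $p=3$ and $Q\in\Syl_3(\hat S)$. Then $Z\le Q'$ by transfer,
so $\omega=1$ and $\theta_1$ is a character of $S$ of degree $1920$. Put
$\bar Q=Q/Z$. All characters of $S$ of $3'$-degree have level at most $1$, so
$\exp(\bar Q/\bar Q')=3$ by \cite[Thm~B]{NT19}. As $3\mid1920$, the restriction
of $\theta_1$ to $\bar Q$ is null. Every $3$-group acts on $S$ by inner
automorphisms. So on a Sylow subgroup, an extension of $\theta_1$ as in
Lemma~\ref{lem:tensor} is a linear character times an inflation of this null
character. That lemma gives $\tau(\chi)=0$, a contradiction.
\end{proof}

For every other $S$ we have $\hat S=K:=\bK^{F_0}$, where $\bK$ is a simple,
simply connected algebraic group in characteristic $r\ne p$ and $F_0$ is a
Steinberg endomorphism. Our reference for the character theory of these groups
is \cite{GM20}.

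We first make the relevant automorphisms algebraic. Let $\Gamma$ be generated by
triality if $\bK$ has type $D_4$ and $p=3$, and let $\Gamma=1$ otherwise. As $p$
is odd, we can write $F_0=\vhi^m\mathsf g$, with $m$ a power of $p$,
$\mathsf g\in\Gamma$ and $\vhi$ a Steinberg endomorphism commuting with $\Gamma$.
We can do this so that all $p$-elements of $\Aut(S)$ lie in the group generated
by $\vhi$, $\Gamma$ and the inner-diagonal automorphisms. On $\uK:=\bK^m$ put
$$\mathsf c(x_1,\dots,x_m)=(x_2,\dots,x_m,\mathsf g(x_1)),\qquad
F=\vhi\mathsf c .$$
Then $\uK^F\cong K$, and $\mathsf c$ acts on this group as $\vhi^{-1}$. So in (H)
we may identify $\hat S^k$ with $(\uK^k)^F$ in such a way that $G$ acts on
$\uK^k$ through $(\uK_\ad^F\rtimes\langle\mathsf c,\Gamma\rangle)\wr\fS_k$. This
action is by automorphisms of algebraic groups that commute with $F$, and it has
the following property:
\begin{enumerate}
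\item[($\dagger$)] An element of $G$ that normalises a simple factor of $\uK^k$
acts on the copy of $\uK$ containing that factor as an element of
$\uK_\ad^F\rtimes\Gamma$.
\end{enumerate}

The next lemma is stated in the generality needed in Section~\ref{sec:A}. Let
$\wt\bH$ be connected reductive in characteristic $r$, with Steinberg
endomorphism $F$. Let $\bH$ be a closed $F$-stable subgroup containing
$[\wt\bH,\wt\bH]$, and put $H=\bH^F$. Let $G=H\rtimes P$, where $P$ acts on $\bH$
by algebraic automorphisms commuting with $F$. Let $\wt\bL\bU$ be a parabolic
subgroup of $\wt\bH$ with $F$-stable Levi complement $\wt\bL$. Put
$\bL=\wt\bL\cap\bH$, $L=\bL^F$ and
$$\bY=\{h\bU\in\bH/\bU\mid h^{-1}F(h)\in\bU\,F(\bU)\}.$$
Write $H_c^i(\bY)$ for its cohomology with coefficients in
$\overline\QQ_\ell$, where $\ell\nmid r|G|$. We use the following case of
\cite[Thm~B$'$ and \S11]{BR03}.
\begin{enumerate}
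\item[(BR)] Let $\bH=\wt\bH$, and let $s\in\bL^{*F}$ be semisimple with
$\bC_{\bH^*}(s)\le\bL^*$. For $\psi\in\cE(L,s)$, the module
$H^i_c(\bY)\otimes_L\psi$ is zero unless $i=\dim\bY$, and then it is
irreducible. This gives a bijection $\cE(L,s)\to\cE(H,s)$.
\end{enumerate}

\begin{lem}\label{lem:lusztig}
Let $M\le G$ normalise $\bL$ and $\bU$, with $G=HM$ and $H\cap M=L$. Let
$\psi\in\Irr(L)$ be $M$-invariant. Suppose that $H^i_c(\bY)\otimes_L\psi$ is zero
for $i\ne\dim\bY$ and affords $\theta\in\Irr(H)$ for $i=\dim\bY$. If all
irreducible characters of $M$ satisfy \st, then so do all members of
$\Irr(G|\theta)$.
\end{lem}

\begin{proof}
The group $\Delta=\{(g,x)\in G\times M\mid gx^{-1}\in H\}$ acts on $\bY$ by
$$(g,x)\cdot h\bU=gx^{-1}\,x(h)\bU .$$
Point stabilisers meet $G\times1$ and $1\times M$ in $r$-groups. By Rickard's
theorem \cite{Ric94}, the $p$-adic cohomology of $\bY$ is computed by a bounded
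complex of summands of permutation $\ZZ_p\Delta$-modules whose point
stabilisers are point stabilisers on $\bY$. Inducing the alternating sum of its
terms to $G\times M$ gives an admissible map $\ga\colon\cR(M)\to\cR(G)$.

Lefschetz numbers do not depend on the coefficient prime
\cite[Prop.~3.3]{DL76}, so we may compute $\ga$ from the groups $H^i_c(\bY)$.
Their $\psi$-isotypic part is a $\Delta$-module concentrated in one degree. As an
$(H,L)$-bimodule it induces a Morita equivalence between the simple algebras of
$\psi$ and $\theta$. By Clifford theory \cite[Thm~3.4]{Mar96}, $\pm\ga$ maps
$\Irr(M|\psi)$ bijectively onto $\Irr(G|\theta)$ and multiplies degrees by
$\theta(1)/\psi(1)=|H:L|_{r'}$. Now apply Lemma~\ref{lem:crit}(a).
\end{proof}

Recall that a semisimple element is \emph{quasi-isolated} if its centraliser
lies in no proper Levi subgroup.

\begin{lem}\label{lem:qi}
Suppose that $\bK$ is not of type $A$, and let $\theta\in\cE(K,s)$. If $s$ is
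quasi-isolated, or if $\bK$ has type $D_4$ and $(s_p)^p=1$, then $\theta$ is
fixed.
\end{lem}

\begin{proof}
Outside type $A$, quasi-isolated elements of adjoint groups have order at most
$6$ by \cite{Bon05}. So $(s_p)^p=1$ in all cases. Unipotent characters have
values in $\QQ_{120}(\sqrt r)$ by \cite[\S4.5]{GM20}, so they are fixed. In the
Suzuki and Ree groups, the only other quasi-isolated series belong to the
involutions of ${}^2G_2$ and the elements of order $3$ of ${}^2F_4$. These series
are $\si$-stable and their members have distinct degrees. So we may assume that
$F_0$ is a Frobenius map.

Take a regular embedding $\bK\le\wt\bK$, and let $\wt\theta\in\Irr(\wt K)$ lie
over $\theta$, with Jordan parameters $(\wt s,\upsilon)$. If $\si$ acts on the
$|\wt K|$th roots of unity as the $a$th power, then $\wt\theta^\si$ has
parameters $(\wt s^{\,a},\upsilon^\si)$, by the main theorem of \cite{SV20}. Here
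$\upsilon^\si=\upsilon$ and $\wt s^{\,a}=\wt sz$ with $z$ central. So
$\wt\theta^\si$ and $\wt\theta$ agree on $K$, and $\si$ stabilises the
$\wt K$-orbit $\Theta$ of $\theta$. As $\si$ commutes with $\wt K$, it is enough
to find one fixed member of $\Theta$. There is one unless $p$ divides $|\Theta|$.

We may therefore assume that $\bK$ has type $E_6$ and $p=|\Theta|=3$. By
\cite{Bon05}, the group $\bC=\bC^\circ_{\bK^*}(s)$ has type $A_2^3$, $A_1^4$ or
$D_4$. The component group has order $3$, and it permutes three factors or acts
by triality. By \cite[Prop.~5.1]{Lus88}, it is centralised by $F_0$ and fixes a
unipotent character $\upsilon$ of $\bC^{F_0}$ such that
$$[R_{\bT^*}^{\bK}(s),\theta']=\pm[R_{\bT^*}^{\bC}(1),\upsilon]$$
for all $\theta'\in\Theta$ and all $F_0$-stable maximal tori $\bT^*\le\bC$.

Consider a maximally split torus of $\bC$ and its twist by the longest element
$w_0$. For one of the two, this multiplicity is prime to $3$. For $A_2^3$ and
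$A_1^4$ it is, up to sign, a product of character values of $\fS_3$ or $\fS_2$,
and for one of the tori no factor is zero. For the triality-invariant unipotent
characters of $D_4(q)$, the pairs of multiplicities are, up to signs,
$$(1,1),\ (4,4),\ (2,6),\ (6,2),\ (8,0),\ (0,8).$$
For ${}^3D_4(q)$ they are $(1,1)$, $(2,0)$ and $(0,2)$. Choose $\bT^*$
accordingly.

Diagram automorphisms commute with $w_0$. So for either torus, a generator of
the component group is represented by an $F_0$-fixed element $x$ that normalises
$\bT^*$ and a Borel subgroup of $\bC$ containing $\bT^*$. Let $\bL^*$ be the
centraliser in $\bK^*$ of $\bC_{\bT^*}(x)^\circ$, and let $\bL\le\bK$ be a dual
Levi subgroup. Then $\bC_{\bL^*}(s)=\bT^*\langle x\rangle$. Hence
$\pm R_{\bT^*}^{\bL}(s)$ is a sum of three irreducible characters, conjugate
under diagonal automorphisms.

Exactly one of the three, say $\psi$, occurs in a given Gelfand--Graev
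character. That character and $R_{\bT^*}^{\bL}(s)$ are fixed, so $\psi$ and
$R_\bL^\bK(\psi)$ are fixed. Finally,
$$\sum_{\theta'\in\Theta}[R_\bL^\bK(\psi),\theta']
=\pm\frac13\sum_{\theta'\in\Theta}[R_{\bT^*}^\bK(s),\theta']
=\pm[R_{\bT^*}^\bC(1),\upsilon]$$
is prime to $3$. So $\si$ cannot permute $\Theta$ transitively.
\end{proof}

\begin{prop}\label{prop:notA}
Suppose that $\bK$ is not of type $A$ and that all non-abelian simple groups
smaller than $S$ are good. Then $S$ is good.
\end{prop}

\begin{proof}
Let $(G,\chi)$ be as in (H). Put $\bH=\uK^k$ and let $\theta\in\cE(H,s)$. Let
$\bL_0^*$ be the smallest Levi subgroup containing $\bC_{\bH^*}(s)$, and let
$\bL_0\le\bH$ be dual to it. The $H$-class of the pair $(\bL_0,\cE(L_0,s))$ is
canonically determined by the series $\cE(H,s)$, so it is $G$-stable. Thus the
stabiliser $M_0$ of this pair satisfies $G=HM_0$. We have $H\cap M_0=L_0$
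because $\bC_{\bH^*}(s)\le\bL_0^*$. Let $\bS$ be the identity component of the
group of $M_0$-fixed points on $\bZ(\bL_0)$.

Suppose that $\bS\ne1$. Put $\bL=\bC_\bH(\bS)\ge\bL_0$ and $M=LM_0$. A generic
cocharacter of $\bS$ defines an $M$-stable parabolic subgroup with Levi
complement $\bL$. The group $M$ stabilises $\cE(L,s)$, so it fixes the character
$\psi$ that corresponds to $\theta$ under (BR). Together, $F$ and $M_0$ are
transitive on the simple factors of $\bH$, so $\bL$ contains none of them. Hence
all non-abelian simple groups involved in $M$ are smaller than $S$. By
Theorem~\ref{thm:red} and Lemma~\ref{lem:lusztig}, $\chi$ satisfies \st.

Suppose that $\bS=1$. We show that $\theta_1$ is fixed, contrary to (H). Let
$(\bL_1,\cE(L_1,s_1))$ be the component of our pair in the first copy of $\uK$.
Let $M_1\le M_0$ be the stabiliser of one, and hence of every, simple factor of
that copy. Then $M_1$ fixes no non-zero cocharacter of $\bZ(\bL_1)$. Otherwise it
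would fix one inside a single factor, and the sum of the $M_0$-orbit of that
cocharacter would be a non-zero cocharacter of $\bS$.

The group $\uK_\ad^F$ is generated by the image of $\uK^F$ and the $F$-fixed
points of the image of $\bL_1$. So an element of $M_1$ that acts through
$\uK_\ad^F$ acts as conjugation by an element of $\bL_1$. By ($\dagger$), such
elements form a subgroup of $M_1$ of index dividing $|\Gamma|$. If the index is
$1$, then $\bZ(\bL_1)^\circ=1$. Then $s_1$ is quasi-isolated and
Lemma~\ref{lem:qi} applies.

Otherwise $\bK$ has type $D_4$ and $p=3$. Some $x\in M_1$ then satisfies
$1+x+x^2=0$ on $\bZ(\bL_1)^\circ$, and hence on the isogenous torus
$\bL_1/[\bL_1,\bL_1]$. In type $D_4$, centralisers of $3$-elements are Levi
subgroups \cite[Prop.~13.16]{CE04}. So $(s_1)_3$ is central in $\bL_1^*$. It
corresponds to a linear character $\la$ of $(\bL_1/[\bL_1,\bL_1])^F$ of the same
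order, and $x$ fixes $\la$. Thus $\la^3=\la^{1+x+x^2}=1$, and Lemma~\ref{lem:qi}
applies again.
\end{proof}

\section{On linear and unitary groups}\label{sec:A}

Let $K=\SL_n(\eps q)$ and $\wt K=\GL_n(\eps q)$, where $\eps=\pm1$ and $\eps=-1$
denotes the unitary case. Write $q=q_0^m$. We take $\vhi$ to raise matrix entries
to the power $q_0$, followed by the inverse transpose if $\eps=-1$. We identify
$\wt K$ with its dual and write $\mu_a$ for the group of $a$th roots of unity in
$\overline\FF_r$. A scalar $z\in\mu_{q-\eps}$ defines a linear character $\hat z$
of $\wt K/K$.

Lemma~\ref{lem:lusztig} does not reach all non-fixed characters of $K$. For the
others we show that their extensions vanish on many $p$-elements.

\begin{prop}\label{prop:vanish}
Suppose that $p\mid q-\eps$. Let $s\in\wt K$ be a $p$-element with no eigenvalue
in $\mu_{q-\eps}$, and let $\theta\in\Irr(K)$ lie under a member of
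$\cE(\wt K,s)$. Let $\chi$ extend $\theta$ to $K\rtimes P_1$, with $P_1$ a
$p$-group, and let $R\in\Syl_p(K\rtimes P_1)$. Then $\chi_R$ is null.
\end{prop}

\begin{proof}
Let $T$ be the group of diagonal $p$-elements of $\wt K$, and let $W$ be a Sylow
$p$-subgroup of the group of permutation matrices. Then $TW\langle\vhi\rangle$ is
a Sylow $p$-subgroup of $\wt K\rtimes\langle\vhi\rangle$. Conjugating by $\wt K$,
we may assume that it induces all automorphisms induced by $R$. This gives a
homomorphism $R\to W$, which is onto because $W\le K$.

The orbits of $W$ on $\{1,\dots,n\}$ have $p$-power lengths $n_l$, and each
length occurs at most $p-1$ times. The group $W$ is a product of iterated wreath
products of groups of order $p$. Its linear characters form an elementary abelian
group with a basis $\nu_1,\dots,\nu_h$, one for each layer of each factor. If
$\nu_i(w)\ne1$ for all $i$, then the cycles of $w$ are the orbits of $W$. We view
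the $\nu_i$ as characters of $R$ and claim that
\begin{equation}\label{eq:vanish}
\chi(x)=0\quad\text{if $x\in R$ and $\nu_i(x)\ne1$ for all $i$.}
\end{equation}
Granting this, $\chi_R\prod_i(1-\nu_i)^{p-1}=0$. Modulo $p$, the product is the
sum of the members of $\langle\nu_1,\dots,\nu_h\rangle\le\Omega(R)$. Hence
$\chi_R$ is null.

To prove \eqref{eq:vanish} we may replace $x$ by another generator of
$\langle x\rangle$. So assume that $x$ acts on $K$ as
$\wt x\in Tw\vhi_1$, where $w\in W$ and $\vhi_1$ is a power of $\vhi$ with
$\vhi_1^{m_1}=F_0$. Write $q=q_1^{m_1}$ and $\wt K_1=\GL_n(\eps q_1)$, and put
$y=\wt x^{\,m_1}\in\wt K$. By Lang's theorem, some element of
$\GL_n(\overline\FF_r)$ conjugates $y$ to an element $y'\in\wt K_1$ and
$\bC_{\wt K}(\wt x)$ onto $\bC_{\wt K_1}(y')$. The class of $y'$ is the Shintani
norm of $\wt x$.

We use two arithmetic facts. First,
$((\eps q_1)^c-1)_p=c_p(q_1-\eps)_p$ for $c\ge1$. Second, the orbit of a
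$p$-element of $\overline\FF_r^\times$ under $a\mapsto a^{\eps q_1}$, which we
call its Frobenius orbit, is a coset of $\mu_o$ for some power $o$ of $p$.

\medskip\noindent
\textit{Step 1: Some eigenvalue of $y$ has multiplicity not divisible by
$pm_1$.}

On the block belonging to the $l$th orbit of $W$, the monomial matrix $y$ has
$u=\min(n_l,m_1)$ cycles of length $n_l/u$. There $y^{n_l/u}$ is diagonal and
commutes with $\wt x$, so its entries run equally often through one Frobenius
orbit. Hence the eigenvalues of $y$ on this block form a coset $C_l$ of some
$\mu_{h_l}$. They all have the same multiplicity $e_l$, where $e_l\mid m_1$ and
$e_lh_l=n_l$.

Choose a block, say $l=0$, with $h_0$ minimal and, subject to this, $e_0$
minimal. The set $C=C_0\mu_{ph_0}$ is a union of $p$ cosets of $\mu_{h_0}$.
Blocks with $h_l>h_0$ contribute a constant multiplicity on $C$. Blocks with
$h_l=h_0$ and $e_l>e_0$ contribute multiples of $pe_0$. At most $p-1$ blocks have
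$(h_l,e_l)=(h_0,e_0)$. Together these contribute $0$ on one of the $p$ cosets,
and a number not divisible by $pe_0$ on $C_0$. So the multiplicities on $C$ are
not all divisible by $pe_0$, which divides $pm_1$.

\medskip\noindent
\textit{Step 2: If $R_\bT(\vartheta)$ is a Deligne--Lusztig character of
$\wt K_1$ in the geometric class of $sz$, with $z\in\mu_{q-\eps}$, then
$R_\bT(\vartheta)(y')=0$.}

The group $\bT^{\vhi_1}$ is a product of cyclic groups of orders
$|(\eps q_1)^{c_i}-1|$, with $\sum c_i=n$. The orders of the components
$\vartheta_i$ of $\vartheta$ are orders of eigenvalues of $sz$. So they are
divisible by $p(q-\eps)_p=pm_1(q_1-\eps)_p$. Hence $pm_1\mid c_i$, and the kernel
of $\vartheta_i$ has $p$-part of order at most $(c_i)_p/(pm_1)$.

Since $y'$ is semisimple, $R_\bT(\vartheta)(y')$ is a scalar multiple of the sum
of $\vartheta$ over the conjugates $(y_i)$ of $y'$ in $\bT^{\vhi_1}$. Each
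coordinate $y_i$ can be moved independently within its Frobenius orbit
$y_i\mu_{o_i}$. It contributes $c_i/o_i$ to the multiplicity of each member of
that orbit as an eigenvalue. By Step~1, for each conjugate there is an $i$ with
$pm_1\nmid c_i/o_i$. Then $o_i>(c_i)_p/(pm_1)$, so $\vartheta_i$ is non-trivial
on $\mu_{o_i}$ and sums to zero over $y_i\mu_{o_i}$. So the whole sum is zero.

\medskip\noindent
\textit{Final step.}
Let $\chi'$ extend $\theta$ to $K\langle\wt x\rangle$. By Schur's lemma,
$|\chi'(\wt x)|=|\chi(x)|$. Let $f$ be the class function that equals $\chi'$ on
$K\wt x$ and is zero elsewhere. It is a linear combination of extensions of
$\theta$. Induce it to $\wt K\langle\vhi_1\rangle$.

If $g\in\wt K$ and $\wt x^g\in K\wt x$, then $\det g\in\mu_{q_1-\eps}$. The
determinant maps $\bC_{\wt K}(\wt x)$ onto $\mu_{q_1-\eps}$, because
$\bC_{\wt K_1}(y')$ contains a maximal torus. So $\wt x^g$ is $K$-conjugate to
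$\wt x$. Hence the value of the induced function at $\wt x$ is a positive
multiple of $\chi'(\wt x)$.

It thus suffices to show that every
$\hat\theta\in\Irr(\wt K\langle\vhi_1\rangle\,|\,\theta)$ vanishes at $\wt x$. If
$\hat\theta$ is not zero on the coset $\wt K\vhi_1$, then it extends a member of
some series $\cE(\wt K,sz)$. As $m_1$ is prime to $r$, Shintani descent for
$\GL_n$ commutes with Deligne--Lusztig induction; see \cite{Dig99} and
\cite[\S8]{DM15}. All class functions of $\wt K_1$ are uniform. So the descent of
$\hat\theta$, whose value at $y'$ is $\hat\theta(\wt x)$, is a linear combination
of the characters $R_\bT(\vartheta)$ in the geometric class of $sz$. By Step~2,
$\hat\theta(\wt x)=0$.
\end{proof}

\begin{prop}\label{prop:A}
Suppose that $\hat S=K=\SL_n(\eps q)$ and that all non-abelian simple groups
smaller than $S$ are good. Then $S$ is good.
\end{prop}

\begin{proof}
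Let $(G,\chi)$ be as in (H), and let $\wt\theta_1\in\cE(\wt K,s_1)$ lie over
$\theta_1$. Let $\mu_e$ be the group of $p$-elements $z\in\mu_{q-\eps}$ with
$\wt\theta_1\hat z=\wt\theta_1$. Neither $e$ nor whether $s_1^e$ is scalar depends
on the choice of $\wt\theta_1$. Both are preserved by automorphisms, so they are
the same for all $\theta_i$.

\medskip\noindent
\textit{Case 1: $s_1^e$ is scalar.}
Twisting $\wt\theta_1$ by a linear character, we may assume that $s_1$ is a
$p$-element. Its eigenvalues lie in a single coset $a\mu_e$.

Suppose that $a\in\mu_{q-\eps}$. Twisting again, we may assume that $a=1$. The
characters of $\wt K$ are labelled by partition-valued functions on
$\overline\FF_r^\times$. Multiplication by $\hat z$ translates the argument by
$z$, and $\si$ raises it to a power prime to $p$. The label of $\wt\theta_1$ is
supported on $\mu_e$ and constant there, so $\wt\theta_1$ is fixed. By a theorem
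of Kawanaka (see \cite[\S4]{CS17}), $\wt\theta_1$ has multiplicity one in some
generalised Gelfand--Graev character. This is induced from a character of an
$r$-subgroup of $K$, which is fixed. So exactly one constituent of
$(\wt\theta_1)_K$ lies over that character, and this constituent is fixed. Then
its $\wt K$-conjugate $\theta_1$ is fixed, contrary to (H).

So $a\notin\mu_{q-\eps}$. Then $e>1$, hence $p\mid q-\eps$, and $s_1$ has no
eigenvalue in $\mu_{q-\eps}$. In this case all series of $p$-elements lie in the
principal block of $\wt K$ (see \cite[Ch.~21]{CE04}), so $\theta_1$ lies in the
principal block of $K$. By Proposition~\ref{prop:vanish} and
Lemma~\ref{lem:tensor}, $\chi$ satisfies \st.

\medskip\noindent
\textit{Case 2: $s_1^e$ is not scalar.}
The actions of $F$ and $P$ extend to $\wt\bH=(\GL_n^m)^k$, and
$\wt H:=\wt\bH^F=\wt K^k$. Let $H/K^k$ be the Hall $p'$-subgroup of $\wt H/K^k$.
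Put $\bH=[\wt\bH,\wt\bH]H$ and $G^+=H\rtimes P$.

Let $d$ be the defect of the block of $\chi$. By (F1), the blocks of $G^+$ that
cover the block of $\theta$ have defect at most $d$. So
$\tau(\chi)=\tau_d(\chi^{G^+})$ by Proposition~\ref{prop:transfer}. No constituent
of $\chi^{G^+}$ is fixed. Otherwise $\si$ would permute the $G^+$-conjugates of
$\theta$, whose number is prime to $p$, and so would fix them all. It therefore
suffices to prove \st\ for these constituents. By Lemma~\ref{lem:crit}(a), it is
enough to prove it for the members of $\Irr(I|\theta')$, where
$\theta'\in\Irr(H|\theta)$ and $I=H\rtimes P_{\theta'}$ is its stabiliser.

Let $\wt\theta\in\cE(\wt H,s)$ lie over $\theta'$, and let $\wt\bL$ be dual to
$\bC_{\wt\bH^*}(s^e)$. Let $\wt\psi\in\cE(\wt L,s)$ correspond to $\wt\theta$
under (BR). All class functions of $\wt L$ are uniform, so $\wt\psi$ does not
depend on the parabolic subgroup. The stabiliser of $\wt\theta$ in
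$\Irr(\wt H/H)$ is $\mu_e^k$. If $z\in\mu_e^k$, then an element conjugating $s$ to
$sz$ centralises $s^e$. So $\wt\psi\hat z\in\cE(\wt L,s)$, and
$\wt\psi\hat z=\wt\psi$ by (BR). Hence $\wt\psi$ also has stabiliser $\mu_e^k$.

Put $L=\wt L\cap H$. The restrictions $\wt\theta_H$ and $\wt\psi_L$ are
multiplicity free, so each has $e^k$ constituents. Call these sets $\Theta$ and
$\Psi$. The variety for $\wt\bH$ is a disjoint union of translates of $\bY$,
indexed by $\wt L/L$. So by (BR), $H^*_c(\bY)\otimes_L\wt\psi_L$ is concentrated
in degree $\dim\bY$ and affords $\wt\theta_H$. Each member of $\Psi$ has non-zero
image. Counting constituents, we obtain a bijection $\Psi\to\Theta$.

The character $\theta'$ determines $\wt\theta$ up to $\Irr(\wt H/H)$, so it
determines the $H$-class of $(\wt\bL,\Psi)$. Thus the stabiliser $M$ of this pair
in $I$ satisfies $I=HM$. Suppose that an element of $M$ acts on one copy of
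$\GL_n^m$ as conjugation by $g\in\wt K$. In that component we have
$\wt\psi^g=\wt\psi\hat z$ for a $p$-element $z$. Then $\wt\theta\hat z=\wt\theta$,
so $\wt\psi^g=\wt\psi$. This forces $g\in\wt L$, as the centraliser of $s$ lies in
$\wt\bL^*$.

It follows that $H\cap M=L$. By ($\dagger$) it also follows that the stabiliser
in $M$ of any factor $\GL_n$ of $\wt\bH$ centralises the part of $\bZ(\wt\bL)$ in
that factor. Summing generic cocharacters over $M$-orbits gives an $M$-fixed
cocharacter with centraliser $\wt\bL$, and hence an $M$-stable parabolic subgroup.
For this choice the bijection $\Psi\to\Theta$ is $M$-equivariant, so the preimage
of $\theta'$ is $M$-invariant. Finally, $\wt\bL$ is proper in every factor, so
the non-abelian simple groups involved in $M$ are smaller than $S$.
Theorem~\ref{thm:red} and Lemma~\ref{lem:lusztig} complete the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:end}

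\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the classification, Propositions~\ref{prop:small}, \ref{prop:notA}
and~\ref{prop:A}, and induction on the order, every non-abelian simple group is
good. Now apply Theorem~\ref{thm:red}.
\end{proof}

\begin{proof}[Proof of Theorem B]
For every $\al\ge1$, Theorem~\ref{thm:main} gives
$t(\chi_j)=\chi_j(1)\iota(\chi)$. With \eqref{eq:sylow} it also gives
$t(\chi_P)=\chi(1)\iota(\chi)$. Subtract the formula for $\al=\be-1$ from the one
for $\al=\be$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $\chi\in\Irr(B)$ has height zero and level $\be$. Then
$p\nmid\chi_j(1)$, so by Theorem~B the group $D$ has a linear character of order
$p^\be$.

Conversely, let $\la$ be a linear character of $D$ of order $p^\be$, and let
$\eta\in\ZZ\Irr(B)$ be the character of $\cO Gj\otimes_{\cO D}\la$. Put $d=d(B)$.
By (F3), $\eta_j(1)$ is prime to $p$, so $\de_d(\eta)\ne0$. For every $\al\ge1$,
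Theorem~\ref{thm:main} and \eqref{eq:lin} give
$$\sum_{\chi\in\Irr(B),\ \lev(\chi)\le\al}[\eta,\chi]\,\de(\chi)
=\tau_d(\eta)=
\begin{cases}\de_d(\eta)&\text{if }\al\ge\be,\\0&\text{if }\al<\be.\end{cases}$$
Comparing $\al=\be$ with $\al=\be-1$, we find $\chi\in\Irr(B)$ of level $\be$
with $\de(\chi)\ne0$. This character has height zero.
\end{proof}

\begin{proof}[Proof of Corollary C]
Take $\al=\be-1$, so that $\chi$ is not fixed.

(a) We have $t(\chi_P)=0\ne\chi(1)$ in $\FF_p$, so $\chi_P$ is not fixed, by
Lemma~\ref{lem:t}(b). Thus $\QQ_p(\chi_P)$ lies in $\QQ_{p^\be}$ but not in
$\QQ_{p^{\be-1}}$. Since $\QQ_{p^\be}/\QQ_p$ is cyclic of $p$-power degree, the
claim follows.

(b) Let $N=\bN_G(D)$, and let $b$ be the Brauer correspondent of the block of
$\chi$, with idempotent $e_b$. Let $\ga$ be restriction to $N$ followed by
$\pi_b$. Then $\ka(\ga,\chi)$ is the residue of the value of the central
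character of $\chi$ on $\Tr_N^G(e_b)$.

If $g\notin N$ and $D\le N^g$, then $\Br_D(e_b^g)=0$, because $D$ does not lie in
the normal defect group $D^g$. Hence $\Br_D(\Tr_N^G(e_b))=\Br_D(e_b)$, and
$\ka(\ga,\chi)=1$. With $d=d(b)$, Proposition~\ref{prop:transfer} gives
$\tau_d(\ga\chi)=0\ne\de_d(\ga\chi)$. By \eqref{eq:fixed}, $\ga\chi$ is not fixed,
so neither is $\chi_N$. Hence $\lev(\chi_N)=\be$.
\end{proof}

\end{document}
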